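\documentclass[english]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage{babel}
\usepackage{enumitem}
\setlist[enumerate,2]{label={(\alph*)}}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\dl{\,\mathrm{d}\lambda}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Spectrum of the semi-Lagrangian hydrostatic Euler system: a short proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In semi-Lagrangian coordinates, the hydrostatic Euler equations with a free surface form a quasilinear system whose coefficient is a non-local operator in the vertical variable. Di Martino, El Hassanieh, Godlewski, Guillod and Sainte-Marie determined the point, continuous and residual spectrum of this operator for bounded measurable profiles. We give a short proof of their theorem under the same hypotheses. The longest part of the original argument, a construction of approximate solutions in three cases, is replaced by the observation that exchanging the two rows of the operator makes it self-adjoint. The same symmetry determines the spectrum in $L^q$, where a residual part may appear if $q>2$.
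\end{abstract}
\noindent\textsf{\textbf{MSC classes}}\quad 35Q31, 35P05, 47A10, 47B50

\tableofcontents

\section{Introduction}

Long waves on a sheared layer of ideal fluid are modeled by the hydrostatic Euler equations with a free surface, which go back to Benney \cite{benney}. The semi-Lagrangian coordinates of Zakharov \cite{zakharov} replace the height by a label $\lambda\in I=(0,1)$ of material surfaces. With one horizontal variable and a flat bottom, the thickness $H$ and the horizontal velocity $u$ of the infinitesimal layers then satisfy
\begin{equation}\label{eq:system}
    \frac{\partial}{\partial t}\begin{pmatrix}H\\u\end{pmatrix}
    +A_0\frac{\partial}{\partial x}\begin{pmatrix}H\\u\end{pmatrix}=0,
    \qquad
    A_0=\begin{pmatrix}u & H\\ g\int_0^1\cdot\dl & u\end{pmatrix},
\end{equation}
where $g>0$ is the gravity. The role of the characteristic speeds is thus played by the spectrum of $A_0$.
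\medskip

The integral relation satisfied by the wave speeds was found by Burns \cite{burns} in the linear theory. It underlies the generalized hyperbolicity of Teshukov \cite{teshukov} and the stability criteria of Chesnokov, El, Gavrilyuk and Pavlov \cite{chesnokov}. The complete decomposition of the spectrum of $A_0$ in $L^2(I)^2$, with no smoothness or monotonicity assumption, is due to Di Martino, El Hassanieh, Godlewski, Guillod and Sainte-Marie, and is the main result of their paper \cite[Theorem~4.1]{source}.

Their proof, which is the only one we know of, works by solving $(A_0-c)\Phi=b$. This is delicate when $c$ belongs to the essential range of $u$, since one has to divide by $(c-u)^2$. Surjectivity is discussed in two cases. The density of the range is then obtained by truncating the formal solution near $\{u=c\}$, adding a corrector and passing to the limit. This is done separately for $(c-u)^{-1}$ in $L^4$, in $L^2\setminus L^4$, and outside $L^2$.
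\medskip

Here we prove the same theorem without solving this singular equation. Two observations take its place. First, the integral term vanishes on functions of zero mean, and a single family of such functions puts the whole essential range of $u$ in the spectrum. Secondly, for real $c$ the operator $A_0-c$ becomes self-adjoint when its rows are exchanged, so its range is dense as soon as it is injective. The truncations, the correctors and the three integrability cases all disappear. From operator theory we need only the bounded inverse theorem and the identity $(\ran L)^\perp=\ker L^*$.

The tools themselves are classical. Approximate eigenvectors are those of Weyl's criterion; see \cite[Theorem~1]{stepin} for a similar use with the linearized Vlasov equation. The symmetry argument is the usual proof that a self-adjoint operator in a Krein space has no real residual spectrum \cite[Chapter~VI]{bognar}, and its bilinear version is standard for complex symmetric operators \cite{garcia}. The symmetry reflects the known Hamiltonian structure of the equations, see \cite{zakharov} and \cite[\S3]{chesnokov}. Away from the essential range we use the rank-one argument behind the Sherman--Morrison formula. Finally, the computation of the eigenvectors, including those of zero mean carried by a level set of $u$, and the treatment of H\"older profiles are already short in \cite{source}, and we keep them in substance.
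\medskip

Section~\ref{sec:spectrum} contains the theorem of \cite{source} (Theorem~\ref{thm:spectrum}) and its entire proof. Section~\ref{sec:extensions} gives two by-products: the decomposition of the spectrum in $L^q$ (Proposition~\ref{prop:Lq}), a question raised in \cite[Remark~4.3]{source}, and the case of a non-flat bottom (Corollary~\ref{cor:topo}).

\section{Characterization of the spectrum}\label{sec:spectrum}

In this section $(t,x)$ is frozen, so that $u$ (written $\tilde u$ in \cite{source}) and $H$ are real-valued functions of $\lambda$. The operator $A_0$ of \eqref{eq:system} acts on complex-valued pairs $\Phi=(\phi_1,\phi_2)$. The parts $\sigma_p$, $\sigma_c$, $\sigma_r$ of the spectrum and the essential range $u[I]$ have their usual meaning, given in Appendix~\ref{sec:appendix}. A condition of the form $(c-u)^{-1}\in L^r(I)$ includes the requirement that $u\neq c$ almost everywhere. Whenever $(c-u)^{-1}\in L^2(I)$, we set
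\[
    F(c)=\int_0^1\frac{gH}{(c-u)^2}\dl.
\]

\begin{theorem}[{\cite[Theorem~4.1]{source}}]\label{thm:spectrum}
Let $u,H\in L^\infty(I)$ with $\inf_I H>0$. The operator $A_0:L^2(I)^2\to L^2(I)^2$ satisfies
\begin{align}
    \sigma(A_0) &= u[I]\cup\bigl\{c\in\CC\setminus u[I] : F(c)=1\bigr\},\label{eq:sigma}\\
    \sigma_p(A_0) &= \bigl\{c\in\CC : (c-u)^{-1}\in L^4(I)\text{ and }F(c)=1\bigr\}\notag\\
    &\qquad\cup\bigl\{c\in u[I] : \meas(u^{-1}(c))>0\bigr\},\label{eq:sigma_p}\\
    \sigma_c(A_0) &= u[I]\setminus\sigma_p(A_0),\qquad \sigma_r(A_0)=\emptyset.\label{eq:sigma_cr}
\end{align}
If moreover $u\in C^{0,1/4}(\bar I)$, then $u[I]=u(\bar I)$ and $(c-u)^{-1}\notin L^4(I)$ for every $c\in u(\bar I)$, so that
\begin{align*}
    \sigma_p(A_0) &= \bigl\{c\in\CC\setminus u(\bar I) : F(c)=1\bigr\}
    \cup\bigl\{c\in u(\bar I) : \meas(u^{-1}(c))>0\bigr\},\\
    \sigma_c(A_0) &= \bigl\{c\in u(\bar I) : \meas(u^{-1}(c))=0\bigr\}.
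\end{align*}
\end{theorem}

\begin{proof}
Fix $c\in\CC$. We test $A_0-c$ on functions of zero mean, then examine its kernel and its range, and end with the H\"older case.
\begin{enumerate}
\item \emph{Functions of zero mean:} Let $\varepsilon\geq0$ be such that $E=\{|u-c|\leq\varepsilon\}$ has positive measure. As $s\mapsto\meas(E\cap(0,s))$ is continuous, $E$ splits into two parts of equal measure. Let $f$ be $1$ on the first part, $-1$ on the second, and $0$ outside $E$. Then $f\neq0$ and $\int_0^1 f\dl=0$, hence
\[
    \|(A_0-c)(f,0)\|=\|((u-c)f,0)\|\leq\varepsilon\,\|(f,0)\|.
\]
If $c\in u[I]$, every $\varepsilon>0$ is allowed, so $A_0-c$ has no bounded inverse and $c\in\sigma(A_0)$. If $\meas(u^{-1}(c))>0$, then $\varepsilon=0$ is allowed too, and $c\in\sigma_p(A_0)$.

\item \emph{Kernel:} Suppose that $u\neq c$ almost everywhere. The equation $(A_0-c)\Phi=0$ reads
\[
    (c-u)\phi_2=g\int_0^1\phi_1\dl,\qquad (c-u)\phi_1=H\phi_2,
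\]
and forces $\Phi$ to be a constant multiple of
\[
    \Phi_c=\left(\frac{gH}{(c-u)^2},\frac{g}{c-u}\right).
\]
Since $H$ and $1/H$ are bounded, $\Phi_c\in L^2(I)^2$ if and only if $(c-u)^{-1}\in L^4(I)$, and in that case
\begin{equation}\label{eq:Phi_c}
    (A_0-c)\Phi_c=g\bigl(F(c)-1\bigr)\,(0,1).
\end{equation}
Together with step~1, this proves \eqref{eq:sigma_p}.

\item \emph{Range:} Suppose that $A_0-c$ is injective.
\begin{enumerate}
\item If $c\notin u[I]$, then $(c-u)^{-1}$ is bounded, so $F(c)\neq1$ by step~2, and $(0,1)\in\ran(A_0-c)$ by \eqref{eq:Phi_c}. Therefore $\ran(A_0-c)$ contains
\[
    (A_0-c)\Phi-\Bigl(g\int_0^1\phi_1\dl\Bigr)(0,1)
    =\begin{pmatrix}u-c & H\\ 0 & u-c\end{pmatrix}\Phi
\]
for every $\Phi\in L^2(I)^2$. This triangular operator has invertible diagonal entries, so it is onto. Hence $A_0-c$ is bijective and $c\notin\sigma(A_0)$.

\item If $c\in u[I]$, then $c$ is real. Let $S$ be the unitary map $(\phi_1,\phi_2)\mapsto(\phi_2,\phi_1)$. The injective operator
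\[
    L=S(A_0-c)=\begin{pmatrix}g\int_0^1\cdot\dl & u-c\\ u-c & H\end{pmatrix}
\]
is self-adjoint, because $u-c$ and $H$ are real and $\int_0^1\cdot\dl$ is the orthogonal projection onto the constants. Thus $(\ran L)^\perp=\ker L=\{0\}$, and $A_0-c=SL$ has dense range. Since $c\in\sigma(A_0)$ by step~1, we get $c\in\sigma_c(A_0)$.
\end{enumerate}
This proves \eqref{eq:sigma_cr} and $\sigma(A_0)=u[I]\cup\sigma_p(A_0)$. By \eqref{eq:sigma_p}, the eigenvalues outside $u[I]$ are exactly the solutions of $F(c)=1$ there, which gives \eqref{eq:sigma}.

\item \emph{H\"older profiles:} Let $u\in C^{0,1/4}(\bar I)$, with H\"older constant $K>0$. The set $u(\bar I)$ is closed, so it contains $u[I]$. Conversely, if $c=u(\lambda_0)$ with $\lambda_0\in\bar I$, then
\[
    |c-u(\lambda)|^4\leq K^4|\lambda-\lambda_0|.
\]
As $|\lambda-\lambda_0|^{-1}$ is not integrable on $I$, we have $(c-u)^{-1}\notin L^4(I)$. In particular $(c-u)^{-1}\notin L^\infty(I)$, that is, $c\in u[I]$. The last two formulas now follow from \eqref{eq:sigma_p} and \eqref{eq:sigma_cr}.\qedhere
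\end{enumerate}
\end{proof}

\begin{remark}
The symmetry in step~3(b) comes from the energy of a water column,
\[
    \mathcal{E}(H,u)=\frac12\int_0^1Hu^2\dl+\frac g2\Bigl(\int_0^1H\dl\Bigr)^2.
\]
System \eqref{eq:system} is $\partial_t(H,u)+S\,\partial_x\nabla\mathcal{E}(H,u)=0$, so $SA_0$ is the Hessian of $\mathcal{E}$. Since $S$ is indefinite, this does not force the spectrum to be real, in agreement with the non-real eigenvalues of \cite[Proposition~4.11]{source}.
\end{remark}

\section{Extensions}\label{sec:extensions}

This section applies the preceding argument to two neighboring problems. In both, we assume only that $u,H\in L^\infty(I)$ and $\inf_IH>0$.

\subsection{Case of the spaces \texorpdfstring{$L^q$}{Lq}}

The Hilbert structure was used only in step~3(b). In $L^q$, the symmetry relates the range of $A_0-c$ to its kernel in $L^{q'}$, where $1/q+1/q'=1$. For $1\leq q\leq\infty$, let
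\[
    \Sigma_q=\bigl\{c\in\CC : (c-u)^{-1}\in L^{2q}(I)\text{ and }F(c)=1\bigr\}
    \cup\bigl\{c\in\R : \meas(u^{-1}(c))>0\bigr\}.
\]

\begin{proposition}\label{prop:Lq}
For $1\leq q<\infty$, the spectrum of $A_0:L^q(I)^2\to L^q(I)^2$ is given by \eqref{eq:sigma}, and
\[
    \sigma_p(A_0)=\Sigma_q,\qquad
    \sigma_c(A_0)=u[I]\setminus(\Sigma_q\cup\Sigma_{q'}),\qquad
    \sigma_r(A_0)=\Sigma_{q'}\setminus\Sigma_q.
\]
In particular, the residual spectrum is empty if $q\leq2$.
\end{proposition}

\begin{proof}
Steps 1, 2 and 3(a) hold in $L^q(I)^2$ for every $1\leq q\leq\infty$, the only change being that $\Phi_c\in L^q(I)^2$ if and only if $(c-u)^{-1}\in L^{2q}(I)$. They give \eqref{eq:sigma} and $\sigma_p(A_0)=\Sigma_q$.

For $q<\infty$, the bilinear form $[\Phi,\Psi]=\int_0^1(\phi_1\psi_2+\phi_2\psi_1)\dl$ identifies the dual of $L^q(I)^2$ with $L^{q'}(I)^2$, and
\begin{align*}
    [(A_0-c)\Phi,\Psi]
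    &=\int_0^1\bigl((u-c)(\phi_1\psi_2+\phi_2\psi_1)+H\phi_2\psi_2\bigr)\dl
    +g\int_0^1\phi_1\dl\int_0^1\psi_1\dl\\
    &=[\Phi,(A_0-c)\Psi].
\end{align*}
By the Hahn--Banach theorem, $\ran(A_0-c)$ therefore fails to be dense in $L^q(I)^2$ exactly when $A_0-c$ has a nontrivial kernel in $L^{q'}(I)^2$, that is, when $c\in\Sigma_{q'}$. The formulas for $\sigma_r$ and $\sigma_c$ follow. Finally, if $q\leq2$, then $q'\geq q$ and $\Sigma_{q'}\subset\Sigma_q$.
\end{proof}

\begin{remark}
The restriction $q\leq2$ in the last assertion is sharp. Take $H=1$ and $u=\sqrt{2g}\,\lambda^{1/4}$, the borderline member of the family in \cite[Remark~4.8]{source}. Then $F(0)=\frac12\int_0^1\lambda^{-1/2}\dl=1$, and $1/u\in L^{2q}(I)$ if and only if $q<2$. Hence $0$ lies in the point spectrum for $q<2$, in the continuous spectrum for $q=2$, and in the residual spectrum for $2<q<\infty$.
\end{remark}

\subsection{Case of a non-flat bottom}

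Following \cite[\S4.4]{source}, the bottom elevation can be added as a third unknown, constant in time. The operator $A_0$ is then replaced by
\[
    B_0=\begin{pmatrix}u & H & 0\\ g\int_0^1\cdot\dl & u & g\\ 0&0&0\end{pmatrix}
    :L^2(I)^3\to L^2(I)^3.
\]
The next statement contains \cite[Theorem~4.16]{source}, where $u\in C^{0,1/4}(\bar I)$ and $H\in C^0(\bar I)$ are assumed.

\begin{corollary}\label{cor:topo}
We have $\sigma_p(B_0)=\sigma_p(A_0)\cup\{0\}$, $\sigma_c(B_0)=\sigma_c(A_0)\setminus\{0\}$ and $\sigma_r(B_0)=\emptyset$.
\end{corollary}

\begin{proof}
The nonzero vector $\bigl(H,\,-u,\,u^2/g-\int_0^1H\dl\bigr)$ belongs to $\ker B_0$, so $0\in\sigma_p(B_0)$. For $c\neq0$, we have
\[
    B_0-c=\begin{pmatrix}1&0&0\\0&1&g\\0&0&-c\end{pmatrix}\bigl((A_0-c)\oplus\mathrm{Id}\bigr),
\]
and the first factor is invertible. Thus $B_0-c$ is injective, is onto, or has dense range exactly when $A_0-c$ has the same property, and Theorem~\ref{thm:spectrum} applies.
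\end{proof}

\appendix

\section{Appendix}\label{sec:appendix}

\begin{definition}
Let $A$ be a bounded operator on a complex Banach space. A number $c\in\CC$ belongs to $\sigma(A)$ if $A-c$ has no bounded inverse. By the bounded inverse theorem, this means that $A-c$ is not bijective. Such a number belongs to
\begin{itemize}
    \item the point spectrum $\sigma_p(A)$ if $A-c$ has a nontrivial kernel;
    \item the continuous spectrum $\sigma_c(A)$ if the kernel is trivial and the range is dense;
    \item the residual spectrum $\sigma_r(A)$ otherwise.
\end{itemize}
\end{definition}

\begin{definition}
For a real-valued $u\in L^\infty(I)$, a number $c$ belongs to the essential range $u[I]$ if $\{|u-c|\leq\varepsilon\}$ has positive measure for every $\varepsilon>0$. Thus $u[I]\subset\R$, and $c\in\CC\setminus u[I]$ exactly when $(c-u)^{-1}\in L^\infty(I)$.
\end{definition}

\end{document}
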